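\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\allowdisplaybreaks[4]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm .} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\KK{\mathbb K}
\newcommand\TT{\mathbb T}
\newcommand\bb{\mathbf b}
\newcommand\bm{\mathbf m}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cY{\mathcal Y}
\newcommand\fS{\mathfrak S}
\newcommand\sE{\mathscr E}
\newcommand\sF{\mathscr F}
\newcommand\sH{\mathscr H}
\newcommand\sS{\mathscr S}
\newcommand\Fgl{\mathfrak{gl}}
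\newcommand\Fsl{\mathfrak{sl}}
\newcommand\se{\mathsf e}
\newcommand\sx{\mathsf x}
\newcommand\sy{\mathsf y}
\newcommand\sz{\mathsf z}
\newcommand\sn{\mathsf n}
\newcommand\sd{\mathsf d}
\newcommand\sK{\mathsf K}
\newcommand\sM{\mathsf M}
\newcommand\la{\lambda}
\newcommand\End{\operatorname{End}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Wh{\operatorname{Wh}}
\newcommand\gr{\operatorname{gr}}
\newcommand\opp{\operatorname{opp}}

\begin{document}
\setcounter{section}{-1}

\title[Shifted quantum affine algebras and $q$-$W$-algebras]
{Shifted quantum affine algebras and finite $q$-$W$-algebras of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a non-zero complex number which is not a root of unity. We prove that the Whittaker reduction of $U_q(\Fgl_N)$ attached to a pyramid, or to any composition of $N$, is a truncated shifted quantum affine algebra. This is a $q$-analogue of the theorem of Brundan and Kleshchev on shifted Yangians and finite $W$-algebras, of the kind expected by Finkelberg and Tsymbaliuk. As an application, we identify Wada's Schur-Weyl bimodule for Ariki-Koike algebras with the space of Whittaker vectors in a tensor space of $U_q(\Fgl_N)$.
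\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\para
Let $\pi=(p_1\le\dots\le p_m)$ be a partition of $N$, and let $W(\pi)$ be the finite $W$-algebra attached to a nilpotent matrix of Jordan type $\pi$. It is defined as a Whittaker reduction of $U(\Fgl_N)$. In \cite{BK06}, Brundan and Kleshchev prove that $W(\pi)$ is a truncation of a shifted Yangian of $\Fgl_m$. Modules over this truncation thereby become $\Fgl_N$-modules, and can be tensored with the vector representation of $\Fgl_N$. In \cite{BK08}, these tensor products give the Schur-Weyl duality between $W(\pi)$ and a degenerate cyclotomic Hecke algebra.

In this paper, we prove the $q$-analogue of their isomorphism, and we deduce the $q$-analogue of their construction of the Schur-Weyl bimodule.

\para
Each side of the isomorphism has a known $q$-analogue. In \cite{Sev11}, Sevostyanov introduces $q$-$W$-algebras as Whittaker reductions of quantum groups. In \cite{FT19a}, Finkelberg and Tsymbaliuk introduce the shifted quantum affine algebras $U_{q,[\bb]}$ and their truncations, in order to describe quantized $K$-theoretic Coulomb branches. In the introduction of \cite{FT19a}, they state the expectation that the truncations attached to $\pi$ are $q$-analogues of finite $W$-algebras. As far as we know, only the two extreme cases have been treated. For $\pi=(N)$, the reduction is the center of the quantum group (\cite{Sev00}). For $\pi=(1^N)$, no reduction takes place, and the truncation is identified with the quantum group in \cite{FT19b}.

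\para
In \cite{Wad23}, Wada constructs a Schur-Weyl duality between $U_{q,[\bb]}$ and the Ariki-Koike algebra $\sH_{n,r}$, in which the image of $U_{q,[\bb]}$ is the cyclotomic $q$-Schur algebra $\sS_{n,r}(\bm)$ of \cite{DJM98} (see also \cite{KW26}). At $q=1$ he identifies his bimodule with a tensor power. For general $q$ he has no such description, because $U_{q,[\bb]}$ is not a Hopf algebra. Finding a Hopf algebra and tensor products behind $\sS_{n,r}(\bm)$ was already the motivation of \cite{Wad16}.

\para
Let $\pi=(p_1,\dots,p_m)$ now be any composition of $N$ with positive parts, and put $d_a=p_1+\dots+p_a$. Let $\bar t_{ij}$ ($i\le j$) be the upper triangular $R$-matrix generators of $U=U_q(\Fgl_N)$. We consider the left ideal $J_\pi$ of $U$ generated by
\[
\bar t_{i,k+1}-\delta_{i,k}\qquad(1\le i\le k<N,\ k\notin\{d_1,\dots,d_m\}),
\]
and the finite $q$-$W$-algebra $W_\pi=\End_U(U/J_\pi)^{\opp}$. More generally, we define an algebra $W_\phi$ for each \emph{arrangement} $\phi$ of $\pi$ (Definition \ref{Def W}). Pyramids are arrangements, and for them the definition is that of \cite{BK06} with matrix units replaced by $R$-matrix generators.

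On the other side, let $U_{q,[\bb]}$ be the shifted quantum affine algebra of $\Fsl_m$ with the shift $b_a=p_{a+1}-p_a$, which need not be dominant. Let $\cA_\pi$ be its truncation with dimension vector $(d_1,\dots,d_{m-1})$ and framing $N$ at the last vertex (see \ref{Par GKLO}).

\begin{thm}[Theorems \ref{Thm indep} and \ref{Thm main}]
\label{Thm intro A}
Assume that $q$ is not a root of unity. For every composition $\pi$ and every arrangement $\phi$ of $\pi$, there are algebra isomorphisms
\[
W_\phi\cong W_\pi\cong\cA_\pi .
\]
\end{thm}

Together with a Skryabin equivalence, this realizes all $\cA_\pi$-modules as Whittaker modules of the Hopf algebra $U_q(\Fgl_N)$. We write $\Wh(M)$ for the space of Whittaker vectors of $M$, and $V$ for the vector representation of $U_q(\Fgl_N)$.

\begin{thm}[Theorem \ref{Thm SW}]
Let $\pi=(1^{m_1},2^{m_2},\dots,r^{m_r})$ with all $m_c\ge n$, and let the parameters $Q_0,\dots,Q_{r-1}\in\CC^\times$ of $\sH_{n,r}$ be arbitrary. There is a Whittaker module $\cL$ of $U_q(\Fgl_N)$ with $\dim\Wh(\cL)=1$ such that Wada's bimodule is isomorphic to $\Wh(\cL\otimes V^{\otimes n})$. In particular, $W_\pi$ and $\sH_{n,r}$ have the double centralizer property on this space, and the image of $W_\pi$ is $\sS_{n,r}(\bm)$.
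\end{thm}

It follows that $\sS_{n,r}(\bm)$-modules can be tensored with polynomial representations of $U_q(\Fgl_N)$ (Corollary \ref{Cor module cat}).

\para
We outline the proof of Theorem \ref{Thm intro A}. The Gelfand-Tsetlin formulas realize $U$ by difference operators in a triangular array of variables. We show that reduction by the $(k+1)$-st column of $(\bar t_{ij})$ erases the row of length $k$. This gives an embedding of $W_\pi$ into difference operators in the rows $d_1,\dots,d_m$. Lagrange interpolation shows that the image contains $\cA_\pi$. For the opposite inclusion, we characterize $\cA_\pi$ by vanishing conditions which express the interlacing of adjacent rows. These conditions survive the erasure of a row, because inequalities are transitive.

Several ingredients come from earlier work. Whittaker vectors in the Gelfand-Tsetlin realization go back to \cite{GKL04}. Hamiltonian reductions related to shifted Yangians are studied in \cite{KPW22} and \cite{Kal25}. Theorem \ref{Thm residue} is a residue description in the spirit of \cite{GKV97} and \cite{Kly26}, and it overlaps with the results on generators in \cite{FT19b} and \cite{Wee19}. Theorem \ref{Thm Skryabin} follows Skryabin's appendix to \cite{Pre02}, of which other quantum versions are given in \cite{Sev21}. The independence of $\phi$ is a quantum form of root exchange (see \cite{GGS17}), which we prove with a twisting functor as in \cite{Ark04}.

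We note three limits of our results. Roots of unity are not treated. As in \cite{KWWY14}, the truncation is defined as an algebra of difference operators, and we do not discuss its defining relations. Finally, the algebras of \cite{Sev11} are defined by the same formula as ours, but with root vectors chosen by means of a Weyl group element. We do not compare that choice with ours.

\section{Notation}

In this section, we fix the combinatorial data.

\para
Throughout, $q\in\CC^\times$ is not a root of unity, and $\tau=q^{-2}$. We write $u\sim v$ if $u=cv$ for some $c\in\CC^\times$. We say that $u$ and $v$ \emph{$q$-commute} if $uv=q^svu$ for some $s\in\ZZ$.

\para
We fix a composition $\pi=(p_1,\dots,p_m)$ of $N$ with positive parts, and put
\[
d_a=p_1+\dots+p_a,\qquad B_a=\{d_{a-1}+1,\dots,d_a\},\qquad S_\pi=\{d_1,\dots,d_m\},
\]
where $d_0=0$. We call $B_a$ a block, and we put $S_\pi^c=\{1,\dots,N\}\setminus S_\pi$. A pair $(k,k+1)$ with $k\in S_\pi^c$ is called an \emph{edge}. We put $\chi_{ij}=1$ if $(i,j)$ is an edge, and $\chi_{ij}=0$ otherwise.

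\para
\label{Par arrangement}
An \emph{arrangement} of $\pi$ is a family of maps $\phi=(\phi_a:B_a\to B_{a+1})_{1\le a<m}$ such that $\phi_a(i+1)-\phi_a(i)\in\{0,1\}$ for each edge $(i,i+1)$ in $B_a$. We view it as a planar forest, in which $\phi_a(i)$ is the parent of $i$. For $i\in B_a$ and $j\in B_{a'}$, we map both indices into $B_{\max(a,a')}$, and we write $i\prec j$ if the image of $i$ is smaller than that of $j$. This is the left-to-right order of the forest. It has the following properties.
\begin{itemize}
\item[(O1)] Two distinct indices are incomparable if and only if one is an ancestor of the other. An ancestor of $i$ is greater than $i$ as an integer.
\item[(O2)] A relation $i\prec j$ remains true if $i$ or $j$ is replaced by a descendant.
\item[(O3)] If $i\prec j\prec l$, then $(i,l)$ is not an edge.
\end{itemize}
If all $\phi_a$ are injective, then $\phi$ is a pyramid with rows $B_a$, and $i\prec j$ means that the column of $i$ is to the left of the column of $j$. The \emph{standard} arrangement is the one in which $\phi_a$ is constant with value $d_a+1$. In this case, $i\prec j$ if and only if $i<j$ and $j-1\in S_\pi^c$.

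\section{Finite $q$-$W$-algebras}

In this section, we define the finite $q$-$W$-algebras, and prove that they do not depend on the arrangement.

\para
We use the presentation of $U=U_q(\Fgl_N)$ in \cite[\S2]{HM06}. The generators are $t_{ij}$ and $\bar t_{ij}$, with $t_{ij}=\bar t_{ji}=0$ for $i<j$ and $t_{ii}\bar t_{ii}=\bar t_{ii}t_{ii}=1$. The other relations are
\begin{align}
q^{\delta_{ik}}t_{ij}t_{kl}-q^{\delta_{jl}}t_{kl}t_{ij}
&=(q-q^{-1})(\delta_{l<j}-\delta_{i<k})\,t_{kj}t_{il},\label{RTT1}\\
q^{\delta_{ik}}\bar t_{ij}t_{kl}-q^{\delta_{jl}}t_{kl}\bar t_{ij}
&=(q-q^{-1})(\delta_{l<j}\,t_{kj}\bar t_{il}-\delta_{i<k}\,\bar t_{kj}t_{il}),\label{RTT2}
\end{align}
and \eqref{RTT1} with $\bar t$ in place of $t$. The coproduct is $\Delta(t_{ij})=\sum_lt_{il}\otimes t_{lj}$, and likewise for $\bar t_{ij}$. Put
\[
K_i=t_{ii},\qquad K^\alpha=\prod_iK_i^{\alpha_i},\qquad \se_k=\bar t_{k,k+1},\qquad
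\ell_{ij}=\begin{cases}\bar t_{ij}&(i<j),\\ t_{ij}&(i>j).\end{cases}
\]
Then $K^\alpha\ell_{ij}=q^{\alpha_i-\alpha_j}\ell_{ij}K^\alpha$. The Chevalley generators are $\se_kK_k/(q^{-1}-q)$ and $K_k^{-1}t_{k+1,k}/(q-q^{-1})$. We denote by $U_k\cong U_q(\Fgl_k)$ the Hopf subalgebra generated by the $t_{ij}$ and $\bar t_{ij}$ with $i,j\le k$.

Place $1,\dots,N$ in this order on a circle, and regard a pair of indices as a chord. The next lemma is read off from the relations.

\begin{lem}
\label{Lem chord}
Let $i,j,k,l$ be distinct.
\begin{enumerate}
\item $\ell_{ij}$ $q$-commutes with $\ell_{il}$ and with $\ell_{kj}$.
\item $[\ell_{ij},\ell_{jl}]\sim K_j^{\pm1}\ell_{il}$ for one choice of sign, and $[\ell_{ij},\ell_{ji}]\sim K_iK_j^{-1}-K_i^{-1}K_j$.
\item If the chords $(i,j)$ and $(k,l)$ cross, then $[\ell_{ij},\ell_{kl}]\sim\ell_{il}\ell_{kj}=\ell_{kj}\ell_{il}$. Otherwise $[\ell_{ij},\ell_{kl}]=0$.
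\end{enumerate}
\end{lem}

\begin{definition}
\label{Def W}
For an arrangement $\phi$, let $J_\phi$ be the left ideal of $U$ generated by $\ell_{ij}-\chi_{ij}$ $(i\prec j)$. The finite $q$-$W$-algebra of $\phi$ is
\[
W_\phi=\End_U(U/J_\phi)^{\opp}.
\]
For the standard arrangement, we write $J_\pi$ and $W_\pi$.
\end{definition}

\begin{lem}
\label{Lem Ore}
Let $\sx=K^\alpha\ell_{ij}$, and let $\mathrm L$ and $\mathrm R$ be the left and right multiplications by $\sx$. Each $u\in U$ is killed by a product of operators $\mathrm L-q^s\mathrm R$ $(s\in\ZZ)$. If $\sx=\se_k$, the exponents $s$ can be taken distinct.
\end{lem}

\begin{proof}
The algebra $U$ is a Noetherian domain. In its skew field of fractions, the lemma says that $u$ is a sum of generalized eigenvectors (resp.\ eigenvectors) for the conjugation by $\sx$, with eigenvalues in $q^\ZZ$. Such sums form a subalgebra, so we may assume that $u$ is a generator. By Lemma \ref{Lem chord}, $(\mathrm L-q^s\mathrm R)u$ is then, for some $s$, a sum of elements which $q$-commute with $\sx$. This proves the first claim. For the second, we may replace $\se_k$ by $\se_kK_k$ and take for $u$ a Chevalley generator. The claim then follows from the Drinfeld-Jimbo relations. For instance, the Serre relation reads $(\mathrm L-q\mathrm R)(\mathrm L-q^{-1}\mathrm R)u=0$.
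\end{proof}

In particular, the powers of $\sx$ form an Ore set. If a module is generated by a vector $v$ with $\sx v=0$, then $\sx$ is locally nilpotent on it. If it is generated by $v$ with $\se_kv=v$, then $\se_k$ is diagonalizable on it with eigenvalues in $q^\ZZ$.

\begin{lem}
\label{Lem Weyl}
Let $\sx,\sy,\sz$ be operators on a vector space $M$ with $\sy\sx-q^s\sx\sy\sim\sz$. Assume that $\sz$ is bijective and $q$-commutes with $\sx$ and $\sy$, and that $\sy$ is locally nilpotent. Then $\sx$ is injective, and $M=\bigoplus_{n\ge0}\sx^n\Ker\sy$.
\end{lem}

\begin{proof}
Rescale $\sz$ so that $\sy\sx-q^s\sx\sy=\sz$, and let $\sz\sx=q^{s'}\sx\sz$. For $u\in\Ker\sy$, we have
\begin{equation}
\label{yxn}
\sy\sx^nu=c_n\sx^{n-1}\sz u,\qquad c_n=\frac{q^{sn}-q^{s'n}}{q^s-q^{s'}},
\end{equation}
where $c_n=nq^{s(n-1)}$ if $s=s'$. We have $c_n\ne0$ for $n\ne0$. Thus $\sy^n\sx^n$ is a bijection of $\Ker\sy$, and $\Ker\sy^{n+1}=\Ker\sy^n\oplus\sx^n\Ker\sy$.
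\end{proof}

The relations in this lemma are symmetric in $\sx$ and $\sy$. If $\sx$ is invertible on a space where they hold, then \eqref{yxn} is valid for all $n\in\ZZ$.

\begin{prop}
\label{Prop exchange}
Let $\sx=K^\alpha\ell_{kj}$ and $\sy=K^\beta\ell_{j,k+1}$ with $j\ne k,k+1$. Let $J$ be a left ideal of $U$ such that $\se_k-1\in J$ and $J\sx+J\sy\subset J$. Then the modules $U/(J+U\sx)$ and $U/(J+U\sy)$ have isomorphic endomorphism algebras.
\end{prop}

\begin{proof}
By Lemma \ref{Lem chord}, the relations of Lemma \ref{Lem Weyl} hold with an element $\sz=K^\gamma\se_k$. Since $\se_k$ acts bijectively on both modules, we may replace $U$ by $U[\se_k^{-1}]$, and $J$ by the left ideal it generates. Lemma \ref{Lem Ore} remains true for $\sx$ and $\sz$. For $u\in J$ and large $n$, it gives
\[
\sx^nu\in J\sx,\qquad u\sx^n\in\sx J,\qquad \sz^nu\in J\sz .
\]
Put $U_\sx=U[\sx^{-1}]$ and $J_\sx=U_\sx J$. It follows that $J\sz=J$ and $J_\sx=\bigcup_nJ\sx^{-n}$.

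Let $M=U/(J+U\sy)$, and let $M_0$ be the kernel of $\sy$ on $M$. By Lemma \ref{Lem Weyl}, we have
\[
M=\bigoplus_{n\ge0}\sx^nM_0\ \subset\ M_\sx:=U_\sx\otimes_UM=\bigoplus_{n\in\ZZ}\sx^nM_0 .
\]
On $U_\sx/U$ and $J_\sx/J$, the right multiplication by $\sx$ is locally nilpotent, with kernels $U\sx^{-1}/U$ and $J\sx^{-1}/J$. By Lemma \ref{Lem Weyl}, these kernels map isomorphically onto the cokernels of the right multiplication by $\sy$. Hence, as left $U$-modules,
\[
M_\sx/M=U_\sx/(U+J_\sx+U_\sx\sy)\cong U\sx^{-1}/(U+J\sx^{-1})\cong U/(J+U\sx).
\]

It remains to show that the natural map $\End_U(M)\to\End_U(M_\sx/M)$ is bijective. It is injective, since an endomorphism of $M$ preserves $M_0$ and is determined by its restriction to $M_0$. Let $\theta\in\End_U(M_\sx/M)$. It preserves the kernel $\sx^{-1}M_0$ of $\sx$, so $\theta(\sx^{-1}u)=\sx^{-1}\theta_0(u)$ for an operator $\theta_0$ on $M_0$ commuting with $\sz$. By \eqref{yxn}, $\theta(\sx^nu)=\sx^n\theta_0(u)$ for all $n<0$. Define $\tilde\theta$ on $M_\sx$ by this formula for all $n\in\ZZ$. For $g\in U$ and $v\in M_\sx$, the vector $w=\tilde\theta(gv)-g\tilde\theta(v)$ lies in $M$. For any $n$, we can write $\sx^{-n}g=g'\sx^{-n'}$ with $g'\in U$. Thus $\sx^{-n}w$ is a vector of the same form, and it lies in $M$. We get $w\in\bigcap_n\sx^nM=0$. Hence $\tilde\theta|_M$ is a $U$-endomorphism inducing $\theta$.
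\end{proof}

The following combinatorial lemma is proved in Appendix \ref{App}.

\begin{lem}
\label{Lem moves}
For each arrangement $\phi$, there is a finite sequence of left ideals from $J_\phi$ to $J_\pi$ in which any two consecutive terms have the form $J+U\sx$ and $J+U\sy$ of Proposition \ref{Prop exchange}.
\end{lem}

Combining it with Proposition \ref{Prop exchange}, we obtain the independence of $\phi$.

\begin{thm}
\label{Thm indep}
We have $W_\phi\cong W_\pi$ for every arrangement $\phi$ of $\pi$.
\end{thm}

\section{Whittaker modules}

In this section, we prove a Skryabin equivalence. From now on, we use only the standard arrangement.

\para
For $k<N$, let $J_k$ be the left ideal generated by $\bar t_{i,k+1}-\delta_{ik}$ $(1\le i\le k)$. Then $J_\pi=\sum_{k\in S_\pi^c}J_k$. Lemma \ref{Lem chord} gives
\begin{align}
&\bar t_{ij}U_k\subset\sum_{l\le k}U_k\bar t_{lj}&&(i\le k<j),\label{bimod}\\
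&J_kU_{k-1}\subset J_k,\qquad J_k\bar t_{ik}\subset J_k&&(i<k).\label{normalize}
\end{align}
Put $G=U/J_\pi$. For a $U$-module $M$, put $\Wh(M)=\{v\in M\mid J_\pi v=0\}$. We identify $W_\pi$ with $\Wh(G)=\{u+J_\pi\mid J_\pi u\subset J_\pi\}$. Its product, and its action on $\Wh(M)$, are computed on representatives.

Let $\cC_\pi$ be the category of $U$-modules on which, for each $k\in S_\pi^c$, the $\bar t_{i,k+1}$ $(i<k)$ are locally nilpotent and $\se_k$ is diagonalizable with eigenvalues in $q^\ZZ$. We call its objects Whittaker modules. It contains $G$ by Lemma \ref{Lem Ore}.

Let $\cY$ be the subalgebra generated by $t_{ki}$ and $K_k^{-1}$ ($k\in S_\pi^c$, $i\le k$). The relation \eqref{RTT1} involves only two rows. Hence, by the PBW theorem, $\cY$ has a basis consisting of the products over $k\in S_\pi^c$, in decreasing order of $k$, of the monomials
\begin{equation}
\label{row monomial}
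t_{k1}^{n_1}\cdots t_{k,k-1}^{n_{k-1}}K_k^{n_k}\qquad(n_1,\dots,n_{k-1}\ge0,\ n_k\in\ZZ).
\end{equation}

\begin{thm}
\label{Thm Skryabin}
Let $M\in\cC_\pi$.
\begin{enumerate}
\item The action map $\cY\otimes\Wh(M)\to M$ is bijective. A vector killed by all $J_k$ with $k\in S_\pi^c$, $k\ge l$, lies in $(\cY\cap U_{l-1})\Wh(M)$.
\item The functor $\Wh$ is an equivalence from $\cC_\pi$ to the category of $W_\pi$-modules, with inverse $G\otimes_{W_\pi}-$.
\item If $V'$ is a finite dimensional $U$-module of type $1$, then $M\otimes V'\in\cC_\pi$.
\end{enumerate}
\end{thm}

\begin{proof}
(i). Fix $k\in S_\pi^c$. Let $M_0$ be the subspace killed by all $J_l$ with $l\in S_\pi^c$, $l>k$. By \eqref{normalize}, it is stable under $U_k$ and the $\bar t_{i,k+1}$ $(i\le k)$. For $i<k$, let $M_i\subset M_0$ be the common kernel of $\bar t_{1,k+1},\dots,\bar t_{i,k+1}$. By Lemma \ref{Lem chord}, the space $M_{i-1}$ is stable under
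\[
\sx=t_{ki},\qquad\sy=\bar t_{i,k+1},\qquad\se_k,\qquad K_1^{\pm1},\dots,K_k^{\pm1},
\]
and $[\sy,\sx]\sim K_i^{\pm1}\se_k$ is bijective on it. Lemma \ref{Lem Weyl} gives $M_{i-1}=\bigoplus_nt_{ki}^nM_i$. Moreover, $K_k$ permutes the eigenspaces of $\se_k$ on $M_{k-1}$. Hence $M_0$ is the tensor product of the span of \eqref{row monomial} with the subspace of $M_0$ killed by $J_k$. Now (i) follows by descending induction on $k$.

(ii). By (i), $G=\cY\otimes W_\pi$ as a right $W_\pi$-module. Hence $G\otimes_{W_\pi}\Wh(M)\to M$ is bijective. For a $W_\pi$-module $M'$, the module $G\otimes_{W_\pi}M'=\cY\otimes M'$ lies in $\cC_\pi$. Its subspace $1\otimes M'$ consists of Whittaker vectors, and it contains all of them by (i).

(iii). The operator $\Delta(\bar t_{ij})$ is the sum of $\bar t_{ij}\otimes K_j^{-1}$ and terms raising the weight in $V'$. This gives the local nilpotence. Next, $\Delta(\se_k)=A+B$ with $A=\se_k\otimes K_{k+1}^{-1}$ and $B=K_k^{-1}\otimes\se_k$. Here $A$ is diagonalizable with eigenvalues in $q^\ZZ$, $B$ is nilpotent, and $AB=q^2BA$. If $v$ is an eigenvector of $A$, then $A+B$ is triangular on the span of the $B^nv$, with distinct eigenvalues in $q^\ZZ$. Thus $A+B$ is diagonalizable.
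\end{proof}

\section{Truncated shifted quantum affine algebras}

In this section, we recall the truncations, and characterize them among all difference operators.

\para
For $1\le k\le N$, take variables $x_{k,1},\dots,x_{k,k}$, which we call the row $k$, and an element $y_k$ with $y_k^2=q^{k(k-1)}\prod_ix_{k,i}$. Put $A_k(z)=\prod_i(z-x_{k,i})$ and $A_0=y_0=1$. Let $\Gamma_{(k)}$ be the algebra generated by $y_k^{\pm1}$ and the coefficients of $A_k(z)$. Let $D_{k,i}$ be the automorphism given by $x_{k,i}\mapsto\tau x_{k,i}$ and $y_k\mapsto q^{-1}y_k$, which fixes the other generators.

Let $S$ be a subset of $\{1,\dots,N\}$ containing $N$. For $k\in S$, let $k^-$ and $k^+$ be its lower and upper neighbors in $S\cup\{0\}$. The elements $x_{k,i}^{\pm1}$ and $y_k$ $(k\in S)$ generate the coordinate ring $\cO_S$ of a torus. We denote its fraction field by $\KK_S$. The group $\fS=\prod_{k\in S}\fS_k$ permutes each row and fixes the $y_k$, and we have $\Gamma_S:=\cO_S^\fS=\bigotimes_{k\in S}\Gamma_{(k)}$.

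Let $\Lambda_S$ be the lattice of integer valued functions on the variables $x_{k,i}$ $(k\in S)$ which vanish on the row $N$. We give it the standard Euclidean norm. Put $D^\la=\prod D_{k,i}^{\la(x_{k,i})}$. The algebra of difference operators $\cD_S=\bigoplus_{\la\in\Lambda_S}\KK_SD^\la$ acts on $\KK_S$.

\para
For $k\in S\setminus\{N\}$ and $f\in\CC[z^{\pm1}]$, put
\[
E_k[f]=\sum_{i=1}^kf(x_{k,i})\frac{A_{k^-}(x_{k,i})}{A_k'(x_{k,i})}D_{k,i},\qquad
F_k[f]=\sum_{i=1}^kf(x_{k,i})\frac{A_{k^+}(x_{k,i})}{A_k'(x_{k,i})}D_{k,i}^{-1}.
\]
Let $\cA_S\subset\cD_S$ be the subalgebra generated by these operators and $\Gamma_S$. We put $\cA_\pi=\cA_{S_\pi}$. Let
\[
\Psi_k(z)=\frac{A_{k^-}(z)A_{k^+}(\tau z)}{A_k(z)A_k(\tau z)},
\]
and let $\Psi^+_{k,s}$ and $\Psi^-_{k,s}$ be the coefficients of $z^{-s}$ in its expansions at $\infty$ and at $0$. They lie in $\Gamma_S$. We have
\begin{gather}
\Big[\sum_ix_{k,i}^s,E_k[f]\Big]=(1-\tau^s)E_k[z^sf],\quad
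\Big[\sum_ix_{k,i}^s,F_k[f]\Big]=(1-\tau^{-s})F_k[z^sf],\label{power sum}\\
E_k[f]F_l[g]\sim F_l[g]E_k[f]\qquad(k\ne l),\label{EF0}\\
\tau E_k[z^s]F_k[z^{s'-2}]-F_k[z^{s'-2}]E_k[z^s]=(\tau-1)\tau^{s'-1}(\Psi^+_{k,s+s'}-\Psi^-_{k,s+s'}).\label{EF}
\end{gather}
The first two formulas hold term by term. In \eqref{EF}, the terms $D_{k,i}D_{k,j}^{-1}$ with $i\ne j$ cancel. The remaining terms are $(\tau-1)\tau^{s'-1}$ times the residues of $z^{s+s'-1}\Psi_k(z)\,dz$ at the points $x_{k,i}$ and $\tau^{-1}x_{k,i}$.

\para
\label{Par GKLO}
Let $S=S_\pi$, $b_a=p_{a+1}-p_a$ and $\sK_a=y_{d_a}/y_{d_{a-1}}$. Let $U_{q,[\bb]}$ be the shifted quantum affine algebra of $\Fsl_m$, with the generators $e_{a,s}$, $f_{a,s}$ and $\psi_a^\pm(z)$ of \cite[\S7]{Wad23}. For any invertible constants $\kappa_a,\kappa_a'$, there is a homomorphism $\varphi:U_{q,[\bb]}\to\cA_\pi$ such that
\begin{align*}
e_{a,s}&\mapsto\kappa_a\,q^{(a-2)s}E_{d_a}[z^{s+p_a-1}]\,\sK_a,\\
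f_{a,s}&\mapsto\frac{\kappa_a'\,\tau^{p_a}q^{as}}{\kappa_a(q-q^{-1})(\tau-1)}\,\sK_{a+1}^{-1}F_{d_a}[z^{s-p_a-1}],\\
\psi_a^\pm(z)&\mapsto\kappa'_a\,\sK_a\sK_{a+1}^{-1}\Psi_{d_a}(q^{2-a}z),
\end{align*}
where the last function is expanded at $\infty$ for $+$ and at $0$ for $-$. This is the homomorphism of \cite{GKLO05} and \cite[Theorem 7.1]{FT19a}, after rescaling the variables and multiplying the generators by monomials. The constants are checked by \eqref{EF}.

Since the quantum Cartan matrix is invertible, $\cA_\pi$ is generated by the image of $\varphi$, the $y_k^{\pm1}$ and the central subalgebra $\Gamma_{(N)}$. We call $\cA_\pi$ the \emph{truncated shifted quantum affine algebra}. Up to finite central extensions, it is the quantized $K$-theoretic Coulomb branch considered in \cite{FT19b}.

\para
For $\la\in\Lambda_S$ and two variables $u,v$, put
\[
\langle u,v\rangle_\la=\prod_{0\le s<\la(u)-\la(v)}(\tau^su-v).
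\]
Let $\sn_\la$ be the product of the $\langle u,v\rangle_\la$ with $v$ in a row $k\ne N$ and $u$ in the row $k^+$. Let $\sd_\la$ be the product of the $\langle u,v\rangle_\la$ with $u$ and $v$ in the same row. From the definition,
\begin{equation}
\label{divides}
\langle u,v\rangle_{\la+\mu}\ \text{ divides }\ \langle u,v\rangle_\la\cdot D^\la(\langle u,v\rangle_\mu).
\end{equation}
The quotient is a constant if $(\la(u)-\la(v))(\mu(u)-\mu(v))\ge0$.

Suppose that $\nu\in\Lambda_S$ takes its values in $\{0,1\}$ or in $\{0,-1\}$. Let $g$ be a Laurent polynomial in the variables of the support of $\nu$, invariant under the stabilizer $\fS_\nu$. The minuscule monopole operator (cf.\ \cite{BFN19}) is
\[
\sM_\nu[g]=\sum_{w\in\fS/\fS_\nu}w\big(g\,\sn_\nu\sd_\nu^{-1}D^\nu\big).
\]

\begin{lem}
\label{Lem minuscule}
The operators $\sM_\nu[g]$ belong to $\cA_S$.
\end{lem}

\begin{proof}
Let $\nu\ge0$. Choose an ordering $\sigma=(u_1,\dots,u_h)$ of its support, with $u_j$ in the row $k_j$. Define a linear map $\Pi_\sigma:\CC[u_1^{\pm1},\dots,u_h^{\pm1}]\to\cA_S$ by
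\[
u_1^{s_1}\cdots u_h^{s_h}\mapsto E_{k_1}[z^{s_1}]\cdots E_{k_h}[z^{s_h}].
\]
Let $\Theta=\prod(u_l-\tau u_j)$ and $\Theta'=\prod(u_j-u_l)$, both over $j<l$ with $k_j=k_l$. Let $\Omega_\sigma=\prod(u-\tau^\epsilon v)$, over the support variables $v$ in a row $k$ and $u$ in the row $k^+$. Here $\epsilon=1$ if $v$ precedes $u$ in $\sigma$, and $\epsilon=0$ otherwise. In $\Pi_\sigma(\Theta f)$, the factor $\Theta$ kills each term in which a variable is shifted twice. Collecting the other terms, we find
\[
\Pi_\sigma(\Theta f)=\sM_\nu\Big[\sum_ww(f\,\Omega_\sigma/\Theta')\Big],
\]
where $w$ runs over the row preserving permutations of the support. Up to sign, $\Theta'$ is independent of $\sigma$. It is therefore enough to show that the $\Omega_\sigma$ generate the unit ideal.

Take a point of $(\CC^\times)^h$. Within each coset of $\tau^\ZZ$, order the coordinates by decreasing exponent of $\tau$, and order equal coordinates by increasing row. This is possible as $\tau$ is not a root of unity. For such an ordering, $\Omega_\sigma$ does not vanish at the point, and the Nullstellensatz applies.

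The case $\nu\le0$ is the same, with $F_k$ and $\tau^{-1}$ in place of $E_k$ and $\tau$, and with the order of the rows reversed.
\end{proof}

\begin{thm}
\label{Thm residue}
An $\fS$-invariant operator $P=\sum c_\la D^\la\in\cD_S$ belongs to $\cA_S$ if and only if it satisfies the following conditions.
\begin{itemize}
\item[(a)] $P(\Gamma_S)\subset\Gamma_S$.
\item[(b)] Each $c_\la$ vanishes at the generic point of every component of $\{\sn_\la=0\}$.
\end{itemize}
In this case, $c_\la/\sn_\la$ has poles only along divisors $\tau^su=v$ with $u,v$ in the same row.
\end{thm}

\begin{proof}
\emph{Step 1.} The functions $E_k[f](\gamma)$ and $F_k[f](\gamma)$ $(\gamma\in\Gamma_S)$ are symmetric, with at most simple poles along $x_{k,i}=x_{k,j}$. Hence they are regular, and $\cA_S$ satisfies (a). The last assertion holds for the generators, and it is preserved under products by \eqref{divides}. It implies (b).

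\emph{Step 2.} Let $P\ne0$ satisfy (a) and (b), and choose $\la$ of maximal norm with $c_\la\ne0$. We show that
\begin{equation}
\label{leading}
c_\la\in\cO_S^{\fS_\la}\,\sn_\la\sd_\la^{-1}.
\end{equation}
For $\gamma\in\Gamma_S$, the operator $P\gamma-D^\mu(\gamma)P$ maps $\Gamma_S$ to $\cO_S$ and has no term $D^\mu$. Repeat this operation for each $\mu\ne\la$ with $c_\mu\ne0$, and apply the result to $1$. For any $\gamma_\mu\in\Gamma_S$, we obtain
\begin{equation}
\label{isolate}
c_\la\prod_\mu\big(D^\la(\gamma_\mu)-D^\mu(\gamma_\mu)\big)\in\cO_S .
\end{equation}

Let $Z$ be an irreducible divisor. Suppose that, for one of these $\mu$, all functions $D^\la(\gamma)-D^\mu(\gamma)$ vanish on $Z$. Then there is $w\in\fS$ with $\tau^{\la(u)}u=\tau^{\mu(wu)}wu$ on $Z$ for every variable $u$. We have $w\ne1$ since $\mu\ne\la$. As $Z$ has codimension one, $w$ is a transposition of two variables $u,v$, say with $\la(u)\ge\la(v)$. Thus $v=\tau^su$ on $Z$ for some $s$, and
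\[
\mu(u)=\la(v)+s,\qquad\mu(v)=\la(u)-s,
\]
while $\mu=\la$ on the other variables. The conditions $|\mu|\le|\la|$ and $\mu\ne\la$ give $0\le s<\la(u)-\la(v)$. Hence $Z$ is a component of $\{\sd_\la=0\}$, and $Z$ determines $\mu$. If $\gamma$ is the sum of the variables in the row of $u$, then $D^\la(\gamma)-D^\mu(\gamma)\sim\tau^su-v$, which has a simple zero along $Z$. Therefore \eqref{isolate} shows that $\sd_\la c_\la\in\cO_S$. Since $\sn_\la$ is square-free, (b) and the invariance of $P$ give \eqref{leading}.

\emph{Step 3.} For $s\ge1$, let $\nu_s$ be the indicator function of $\{\la\ge s\}$, and let $-\nu_{-s}$ be that of $\{\la\le-s\}$. By Lemma \ref{Lem minuscule}, the finite product
\[
\sM_{\nu_1}[g_1]\,\sM_{\nu_2}[g_2]\cdots\sM_{\nu_{-1}}[g_{-1}]\,\sM_{\nu_{-2}}[g_{-2}]\cdots
\]
lies in $\cA_S$. Its shifts have the form $\sum_sw_s\nu_s$, and $(w_s\nu_s,w_{s'}\nu_{s'})\le(\nu_s,\nu_{s'})$. Equality holds for all $s,s'$ only if the supports of the same sign are nested and those of opposite signs are disjoint. The supports are then the level sets of an element of $\fS\la$. So each shift outside $\fS\la$ has norm less than $|\la|$, and $D^\la$ arises from a single term. By \eqref{divides}, for homogeneous $g_s$ its coefficient is $\sim\sn_\la\sd_\la^{-1}\prod_sg_s$. The products $\prod_sg_s$ span $\cO_S^{\fS_\la}$ over $\Gamma_S$. By \eqref{leading}, we can thus remove the orbit $\fS\la$ from $P$ by subtracting an element of $\cA_S$, changing otherwise only terms of smaller norm. The theorem follows by induction.
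\end{proof}

\para
For $j\le k$ in $S\setminus\{N\}$, let $\nu$ be the indicator function of the variables $z_l:=x_{l,1}$ with $l\in S$ and $j\le l\le k$. Put $E_{[j,k]}[g]=\sM_\nu[g]$ and $F_{[j,k]}[g]=\sM_{-\nu}[g]$. For $j<k$, we have
\begin{equation}
\label{path}
\begin{split}
E_j[1]\,E_{[j^+,k]}[g]&=E_{[j,k]}[(z_{j^+}-\tau z_j)g],\\
E_{[j^+,k]}[g]\,E_j[1]&=E_{[j,k]}[(z_{j^+}-z_j)g].
\end{split}
\end{equation}

\section{The isomorphism theorem}

In this section, we prove that $W_\pi\cong\cA_\pi$. We omit the subscript $S$ when $S=\{1,\dots,N\}$, and we regard every $\cD_S$ as a subalgebra of $\cD$.

\para
The Gelfand-Tsetlin formulas give a homomorphism $\Phi:U\to\cA$ such that
\[
\Phi(K_1\cdots K_k)=y_k,\qquad\Phi(\se_k)=E_k[1],\qquad\Phi(K_k^{-1}K_{k+1}t_{k+1,k})=qF_k[z^{-2}].
\]
It is the restriction of $\varphi$ for $\pi=(1^N)$ to the modes of degree zero, with suitable constants. For $k<N$, let $\cI_k=\sum_i\cD(D_{k,i}-1)$. Reducing an operator $\sum c_\la D^\la$ modulo $\cI_k$ amounts to replacing each $D_{k,i}$ by $1$.

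\begin{lem}
\label{Lem ideal}
We have the following.
\begin{enumerate}
\item $\Gamma_{(k)}\subset\Phi(U_k)$ for all $k$, and $\Phi(U)=\cA$.
\item $\cD\,\Phi(J_k)=\cI_k$ for all $k<N$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). The inclusion is clear for $k=1$. If it holds up to $k$, then $\Phi(U_{k+1})$ contains all $E_k[f]$ and $F_k[f]$ by \eqref{power sum}. By \eqref{EF}, it contains $\Psi^+_{k,s}$ for $s>0$, while $\Psi^+_{k,0}=\tau$. Hence it contains the coefficients of $A_{k+1}(\tau z)=\Psi_k(z)A_k(z)A_k(\tau z)/A_{k-1}(z)$.

(ii). We have $[\se_i,\bar t_{i+1,k+1}]\sim K_{i+1}^{-1}\bar t_{i,k+1}$ for $i<k$. By \eqref{path}, this gives
\[
\Phi(\bar t_{i,k+1})\sim\Phi(K_{i+1}\cdots K_k)\,E_{[i,k]}[z_i\cdots z_{k-1}].
\]
For a polynomial $h$ of degree less than $k$, the sum $\sum_lh(x_{k,l})/A_k'(x_{k,l})$ is the coefficient of $z^{k-1}$ in $h$. Modulo $\cI_k$, the summation over the row $k$ in $\Phi(\bar t_{i,k+1})$ has this form. The polynomial $h$ has degree $k-2$ if $i<k$, and $h=A_{k-1}$ if $i=k$. Hence $\Phi(J_k)\subset\cI_k$.

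By \eqref{bimod}, the space $\sum_{i\le k}\Phi(U_k\bar t_{i,k+1})$ is a $\Phi(U_k)$-bimodule. It contains every $E_k[z^s]$ by (i) and \eqref{power sum}. Thus $E_k[z^s]-c_s\in\Phi(J_k)$ for some $c_s\in\Phi(U_k)$. The operator $c_s$ involves no $D_{k,i}$, and it is congruent to $E_k[z^s]$ modulo $\cI_k$. This determines $c_s$, and we get
\[
\sum_ix_{k,i}^s\frac{A_{k-1}(x_{k,i})}{A_k'(x_{k,i})}(D_{k,i}-1)\in\Phi(J_k)\qquad(s\in\ZZ).
\]
Inverting a Vandermonde matrix, we obtain $D_{k,i}-1\in\cD\,\Phi(J_k)$.
\end{proof}

\begin{lem}
\label{Lem lift}
Let $k\in S\setminus\{N\}$ and $S'=S\setminus\{k\}$. Then $\cA_{S'}\subset\cA_S+\cI_k$.
\end{lem}

\begin{proof}
Since $\cD_{S'}$ commutes with the $D_{k,i}$, the space $\cD_{S'}\cap(\cA_S+\cI_k)$ is an algebra. So we only need to treat generators. Let $j=k^-$ and $l=k^+$, and mark the operators of $\cA_{S'}$ by a prime. The only generators of $\cA_{S'}$ which are not generators of $\cA_S$ are $E'_l[f]$ (if $l\ne N$) and $F'_j[f]$ (if $j\ne0$). For a polynomial $h$, the Lagrange sum
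\[
\sum_i\frac{h(x_{k,i})}{A_k'(x_{k,i})}\cdot\frac{A_k(z)}{z-x_{k,i}}
\]
is the remainder of $h(z)$ modulo $A_k(z)$. Take $h=z^sA_j$. For $l'\ge l$ and $g$ not involving $z_k$, we get
\begin{equation}
\label{descend}
E_{[k,l']}[z_k^sg]\equiv E'_{[l,l']}[z_l^sg]\mod\cI_k\qquad(0\le s<k-j).
\end{equation}
The case $s=0$, $l'=l$ gives $E'_l[f]$. Next take $h=A_l$, and let $\sum_s\gamma_sz^s\in\Gamma_S[z]$ be the quotient of the division of $A_l$ by $A_k$. Then
\[
F'_j[f]\equiv\pm F_{[j,k]}[f(z_j)]+\sum_s\gamma_sF_j[z^sf]\mod\cI_k.\qedhere
\]
\end{proof}

\para
From now on, $S=S_\pi$ and $\cI=\sum_{k\in S_\pi^c}\cI_k$. The quotient $\cD/\cI$ is a $(\cD,\cD_S)$-bimodule with the left $\KK$-basis $\{D^\mu\mid\mu\in\Lambda_S\}$. In particular, it contains $\cD_S$. By Lemma \ref{Lem ideal}, $\Phi$ induces a homomorphism of $U$-modules
\[
\bar\Phi:G\to\cD/\cI .
\]
Its image contains $\cA_\pi$, by Lemma \ref{Lem ideal} (i) and repeated use of Lemma \ref{Lem lift}.

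\begin{prop}
\label{Prop inj}
The map $\bar\Phi$ is injective.
\end{prop}

\begin{proof}
We compare growth, using a filtration like that of \cite{DK90}. The element $C=K_1\cdots K_N$ is central. Let $U'$ be the subalgebra generated by the $N^2$ elements $K_i$ and $C\ell_{ij}$, so that $U=U'[C^{-1}]$. We filter $U'$ by
\[
\deg K_i=1,\qquad\deg C\ell_{ij}=2N\,|i-j|\,(N-|i-j|).
\]
For the length $|i-j|(N-|i-j|)$ of chords, two sides of a triangle are longer than the third. Also, the diagonals of a quadrilateral are together longer than any two opposite sides. By Lemma \ref{Lem chord}, the generators therefore $q$-commute in $\gr U'$.

Put $h=N^2-\sum_{k\in S_\pi^c}k$, $G'=U'\cdot1\subset G$ and $G''=\bar\Phi(G')$. We give $G'$ and $G''$ the quotient filtrations. The symbols of $C\bar t_{i,k+1}$ ($k\in S_\pi^c$, $i\le k$) kill the generator of $\gr G'$. So we have surjections of graded $B$-modules
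\[
B\to\gr G'\to\gr G'',
\]
where $B$ is the skew polynomial ring on the other $h$ generators. Since $B$ is a domain, the $n$-th filtered piece of $G''$ has dimension $O(n^{h-1})$ unless both maps are bijective.

Consider the $N(N+1)/2$ non-leading coefficients of $A_1(z),\dots,A_N(z)$. Consider also the operators $\sM_\nu[1]\in\cA_\pi$, where $\nu$ is the indicator function of $\{x_{k,1},\dots,x_{k,i}\}$ with $k\in S\setminus\{N\}$ and $1\le i\le k$. These are $h$ elements in all. Their ordered monomials, with the functions on the left, are linearly independent in $\cD/\cI$. Indeed, the functions are algebraically independent, and distinct monomials in the $\sM_\nu[1]$ have distinct lexicographically largest shifts. Lift the functions to $U$ through $\Phi$, and the $\sM_\nu[1]$ through $\bar\Phi$. As $\cD/\cI$ is a bimodule, $\bar\Phi$ sends ordered monomials in the lifts to the above monomials. There are constants $c,c'$ such that $C^{cn}$ times any monomial of length at most $n$ in the lifts lies in $U'$ and has degree at most $c'n$. Thus $G''$ grows at least like $n^h$.

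It follows that $\bar\Phi$ is injective on $G'$, and hence on $G=\bigcup_nC^{-n}G'$.
\end{proof}

\begin{thm}
\label{Thm main}
The map $\bar\Phi$ restricts to an isomorphism of algebras $W_\pi\cong\cA_\pi$.
\end{thm}

\begin{proof}
By Lemma \ref{Lem ideal} (ii), an element of $\cD/\cI$ is killed by $J_\pi$ if and only if its coefficients are fixed by all $D_{k,i}$ with $k\in S_\pi^c$. As $q$ is not a root of unity, this means that the element lies in $\cD_S$. By Proposition \ref{Prop inj}, $\bar\Phi$ thus identifies $W_\pi$ with $\bar\Phi(G)\cap\cD_S$. This identification is multiplicative, because $\cI\cD_S\subset\cI$. We already know that $\bar\Phi(G)\cap\cD_S$ contains $\cA_\pi$.

Conversely, let $\Phi(g)=\sum c_\la D^\la$ $(g\in U)$ be congruent to $P=\sum c'_\mu D^\mu\in\cD_S$. Then $c'_\mu$ is the sum of the $c_\la$ over those $\la$ which restrict to $\mu$ on the rows in $S$. We check the conditions of Theorem \ref{Thm residue}. The operator $P$ is $\fS$-invariant since $\Phi(g)$ is. For $\gamma\in\Gamma_S$, we have $P(\gamma)=\Phi(g)(\gamma)\in\Gamma\cap\KK_S=\Gamma_S$, which proves (a).

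For (b), let $k<l$ be neighbors in $S$. Let $v$ be in the row $k$, let $u$ be in the row $l$, and let $0\le s<\mu(u)-\mu(v)$. Take a general point of a component of $\{\tau^su=v\}$. Put $v_k=v$ and $v_j=x_{j,1}$ for $k<j<l$. We extend the point to all rows so that
\[
v_k=v_{k+1}=\dots=v_{l-1}=\tau^su,
\]
the other new coordinates being general. No relation is imposed within a row. By Theorem \ref{Thm residue} for $\cA$, every $c_\la/\sn_\la$ is regular at this point. Let $\la$ restrict to $\mu$. If $\la(v_{j+1})>\la(v_j)$ for some $j$, then $v_{j+1}-v_j$ divides $\sn_\la$. Otherwise $\la(u)-\la(v_{l-1})\ge\mu(u)-\mu(v)>s$, and $\tau^su-v_{l-1}$ divides $\sn_\la$. In both cases, $c_\la$ vanishes at the point. Hence so does $c'_\mu$, and we conclude that $P\in\cA_\pi$.
\end{proof}

For $\pi=(1^N)$, we recover the isomorphism $\Phi:U\cong\cA$. From now on, we identify $U$ with $\cA$ and $W_\pi$ with $\cA_\pi$. The freeness in the next corollary is the $q$-analogue of a result of \cite{WWY20}.

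\begin{cor}
\label{Cor GT}
The center of $U_k$ is $\Gamma_{(k)}$. The algebra $W_\pi$ is a domain with center $\Gamma_{(N)}$. Its subalgebra $\Gamma_S$, generated by the centers of $U_{d_1},\dots,U_{d_m}$, is maximal commutative, and $W_\pi$ is a free left $\Gamma_S$-module.
\end{cor}

\begin{proof}
The algebra $\cD_S$ is a domain. An element of $\cA_\pi$ commuting with $\Gamma_S$ is a function, so it lies in $\Gamma_S$ by (a). It is central exactly when it is fixed by all shifts, that is, when it lies in $\Gamma_{(N)}$. The case $\pi=(1^k)$ gives the first assertion. By the proof of Theorem \ref{Thm residue}, the filtration of $\cA_\pi$ by the norm has subquotients which are sums of the modules $\cO_S^{\fS_\la}$. These are free over $\Gamma_S$.
\end{proof}

\section{Schur-Weyl duality for finite $q$-$W$-algebras and Ariki-Koike algebras}

In this section, we identify the bimodule of \cite{Wad23} with a space of Whittaker vectors.

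\para
Let $V$ be the vector representation of $U$, with the basis $v_1,\dots,v_N$. We have $K_iv_l=q^{\delta_{il}}v_l$ and $\ell_{ij}v_l=\pm(q-q^{-1})\delta_{jl}v_i$, where the sign is that of $i-j$. For a $U$-module $M$, the two braidings are the $U$-isomorphisms $\beta,\bar\beta:V\otimes M\to M\otimes V$ given by
\[
\beta(v_j\otimes u)=\sum_it_{ji}u\otimes v_i,\qquad\bar\beta(v_j\otimes u)=\sum_i\bar t_{ji}u\otimes v_i.
\]
Put $X=\beta\bar\beta^{-1}$. On $M\otimes V^{\otimes n}$, let $X_j$ be the operator $X$ for $M\otimes V^{\otimes(j-1)}$. Let $T_i$ be $\beta$ applied to the $i$-th and $(i+1)$-st copies of $V$. These operators define a right action of the affine Hecke algebra commuting with $U$, with $X_{j+1}=T_jX_jT_j$. If $M$ is finite dimensional and simple with highest weight $\la$, then $X$ acts on the summand of highest weight $\la+\varepsilon_i$ by $q^{2(\la_i-i+1)}$. See \cite{OR07} for these facts. The coproduct and the $T_i$ agree with those of \cite[\S4]{Wad23}.

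Put $\bar v_a=v_{d_{a-1}+1}$, and let $\bar V$ be the span of $\bar v_1,\dots,\bar v_m$.

\begin{lem}
\label{Lem generate}
For $M\in\cC_\pi$, we have the following.
\begin{enumerate}
\item There is a linear isomorphism $\Wh(M\otimes V)\cong\Wh(M)\otimes V$, natural in $M$.
\item $\Wh(M\otimes V)=\CC[X^{\pm1}]\,(\Wh(M)\otimes\bar V)$.
\end{enumerate}
\end{lem}

\begin{proof}
(i). We have
\begin{equation}
\label{triangular}
t_{kj}(u\otimes v_i)=q^{\delta_{ij}}t_{kj}u\otimes v_i+\delta_{ij}(q-q^{-1})\sum_{i<l\le k}t_{kl}u\otimes v_l.
\end{equation}
By this triangularity and Theorem \ref{Thm Skryabin}, $M\otimes V$ is the free $\cY$-module on $\Wh(M)\otimes V$. It is also the free $\cY$-module on $\Wh(M\otimes V)$. We obtain (i) by applying $\CC\otimes_\cY-$, where $\cY$ acts on $\CC$ by the counit.

(ii). For $k\in S_\pi^c$, we have $\bar t_{i,k+1}(u\otimes\bar v_a)=\bar t_{i,k+1}u\otimes\bar v_a$. So the right-hand side of (ii) consists of Whittaker vectors. Let $Z$ be the $\cY$-submodule it generates, which is stable under $X^{\pm1}$. By the two descriptions of $M\otimes V$ above, it suffices to show that $u\otimes v_j\in Z$ for all $u\in\Wh(M)$ and all $j$.

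This is clear if $j$ is the first index of a block. Let $k\in S_\pi^c$, and assume the claim for $j\le k$. By \eqref{triangular} and descending induction on $i$, we have $t_{ki}u\otimes v_i\in Z$ for $i\le k$. Hence $Z$ contains $\beta(v_k\otimes u)$, and therefore also
\[
\bar\beta(v_k\otimes u)=K_k^{-1}u\otimes v_k+u\otimes v_{k+1}+\sum_l\bar t_{kl}u\otimes v_l .
\]
Here $l>k$ runs over the first indices of blocks. The first term lies in $Z$. By \eqref{normalize} and Theorem \ref{Thm Skryabin} (i), $\bar t_{kl}u\in(\cY\cap U_{l-1})\Wh(M)$. Since $U_{l-1}$ acts on $v_l$ by the counit, the sum lies in $Z$. Thus $u\otimes v_{k+1}\in Z$.
\end{proof}

\begin{lem}
\label{Lem Cartan}
Let $u\in M$ be killed by all $\bar t_{ij}$ with $i\le k<j$. Let $v=v_{i_1}\otimes\dots\otimes v_{i_n}$ with $i_1,\dots,i_s\le k<i_{s+1},\dots,i_n$. Then
\[
\prod_{j=1}^s(z-X_j)\cdot A_k(z)(u\otimes v)=\prod_{j=1}^s(z-q^2X_j)\cdot(A_k(z)u\otimes v).
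\]
\end{lem}

\begin{proof}
Let $\la$ be a dominant weight of $\Fgl_k$. Consider the evaluation of functions at the point $x_{l,i}=q^{2(\la_i-i+1)}$, $y_l=q^{\la_1+\dots+\la_l}$ $(l\le k)$. This functional has weight $\la$, and it vanishes on the images of the $F_l[f]$ $(l<k)$. By the Harish-Chandra homomorphism, the central polynomial $A_k(z)$ therefore acts on the simple $U_k$-module of highest weight $\la$ by $\prod_i(z-q^{2(\la_i-i+1)})$. Let $V_k$ and $X^{(k)}$ be the analogues of $V$ and $X$ for $U_k$. Comparing eigenvalues, we get
\[
(z-X^{(k)})\,\Delta(A_k(z))=(z-q^2X^{(k)})(A_k(z)\otimes1)
\]
on $M'\otimes V_k$, for each finite dimensional simple $U_k$-module $M'$ of type $1$. These modules separate the elements of $U_k$, so the identity holds for all $U_k$-modules $M'$.

Let $M'\subset M$ be the common kernel of the $\bar t_{ij}$ with $i\le k<j$. It is a $U_k$-module by \eqref{bimod}. The formulas for $\beta$ and $\bar\beta$ show that $X=X^{(k)}$ on $M'\otimes V_k$, and this space is again killed by those $\bar t_{ij}$. We can thus apply the identity $s$ times. On the last $n-s$ factors, $U_k$ acts by the counit.
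\end{proof}

\begin{lem}
\label{Lem raising}
For $a<m$, there is $\mathsf E_a\in U$ such that $\mathsf E_a+J_\pi\sim E_{d_a}[z^{p_a-1}]\sK_a$ in $W_\pi=\cA_\pi$, and such that
\[
\mathsf E_a(u\otimes\bar v_c)=q^{\delta_{c,a}-\delta_{c,a+1}}\,\mathsf E_au\otimes\bar v_c+\delta_{c,a+1}\,u\otimes\bar v_a
\]
for every $U$-module $M$ and every $u\in M$.
\end{lem}

\begin{proof}
Let $k=d_a$. Define $\eta_k=\se_k$ and $\eta_j=\se_j\eta_{j+1}-\tau\eta_{j+1}\se_j$ for $j<k$. Put
\[
\mathsf E_a=(q^{-1}-q)^{-p_a}\,\eta_{d_{a-1}+1}\prod_{i\in B_a}K_i .
\]
By \eqref{path}, $\Phi(\eta_j)\sim E_{[j,k]}[z_{j+1}\cdots z_k]$. We erase the rows $d_{a-1}+1,\dots,k-1$ in this order, using \eqref{descend} with $s=0,1,\dots,p_a-2$. This gives the first assertion. If $c\ne a+1$, each $\se_j$ $(j\in B_a)$ acts on $M\otimes\bar v_c$ as $\se_j\otimes1$. For $\bar v_{a+1}=v_{k+1}$, descending induction on $j$ gives
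\[
\eta_j(u\otimes v_{k+1})=q^{-1}\eta_ju\otimes v_{k+1}+(q^{-1}-q)^{k-j+1}(K_j\cdots K_k)^{-1}u\otimes v_j.
\]
The second assertion follows.
\end{proof}

\para
Let $\bm=(m_1,\dots,m_r)\in\ZZ_{>0}^r$ and $\pi=(1^{m_1},2^{m_2},\dots,r^{m_r})$. Then $m=\sum m_c$ and $N=\sum c\,m_c$, and $\bb$ is the shift $\bb_\bm$ of \cite{Wad23}. We first work over the ring $R=\CC[Q_0^{\pm1/2},\dots,Q_{r-1}^{\pm1/2}]$. Put
\[
P_a(z)=\prod_{c=0}^{p_a-1}\big(z-\tau^{a-1-(m_1+\dots+m_c)}Q_c\big).
\]
Choose a homomorphism $\xi:\Gamma_S\to R$ with $\xi(A_{d_a})=P_1\cdots P_a$ for all $a$. Then
\begin{equation}
\label{xi Psi}
\xi(\Psi_{d_a}(z))=P_{a+1}(\tau z)/P_a(z)=\tau^{p_a}(\tau z-Q_{p_a})^{b_a}.
\end{equation}

\begin{lem}
The map $\xi$ extends to a homomorphism $\cA_\pi\to R$ which kills all $E_k[f]$ and $F_k[f]$.
\end{lem}

\begin{proof}
Let $Y$ be the right $R\otimes\cA_\pi$-module generated by $\xi$ in $\operatorname{Hom}_\CC(\Gamma_S,R)$. The polynomial $\xi(A_k)$ has distinct roots and divides $\xi(A_{k^+})$, so $\xi F_k[f]=0$. By \eqref{power sum}--\eqref{EF}, we have $Y=R\xi\oplus Y'$. Here $Y'$ is spanned by the non-empty products $\xi E\cdots E$, and it is the sum of the other weight spaces for the $y_k$. Since \eqref{xi Psi} is a polynomial, \eqref{EF0} and \eqref{EF} give $\xi E_k[f]F_l[g]=0$. Hence $Y'$ is a submodule, and $Y/Y'$ gives the extension.
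\end{proof}

\para
Put $\cL=G\otimes_{W_\pi}R$ and $w=1\otimes1\in\cL$, and define
\[
\TT_n=\Wh(\cL\otimes V^{\otimes n}).
\]
By Theorem \ref{Thm Skryabin}, this construction commutes with specializing the $Q_c^{1/2}$ to non-zero complex numbers. For a composition $\mu=(\mu_1,\dots,\mu_m)$ of $n$ with $\mu_a\ge0$, put
\[
\bar v_\mu=\bar v_1^{\otimes\mu_1}\otimes\dots\otimes\bar v_m^{\otimes\mu_m},\qquad w_\mu=w\otimes\bar v_\mu\in\TT_n.
\]
Let $I_a$ be the set of positions of $\bar v_a$ in $\bar v_\mu$.

The algebra $\sH_{n,r}$ is the quotient of the affine Hecke algebra by $\prod_{c<r}(X_1-Q_c)$, and $L_j$ denotes the image of $X_j$. We have $\sS_{n,r}(\bm)=\End_{\sH_{n,r}^{\opp}}(\bigoplus_\mu M^\mu)$, where the $M^\mu=m_\mu\sH_{n,r}$ are the permutation modules of \cite{DJM98}. We use the following known results.

\begin{itemize}
\item[(W1)] (\cite[\S3]{Wad23}.) The module $M^\mu$ is free of rank $n!\prod_ap_a^{\mu_a}/\mu_a!$. It has the defining relations
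\begin{align*}
&m_\mu T_j=q\,m_\mu&&(j,j+1\in I_a),\\
&m_\mu T_{j-1}\cdots T_1\prod_{c<p_a}(L_1-Q_c)=0&&(j\in I_a).
\end{align*}

\item[(W2)] (\cite[\S\S7, 8]{Wad23}.) For complex parameters, Wada's bimodule is $\bigoplus_\mu M^\mu$ with the following action. The elements $e_{a,0}$ and $f_{a,0}$ act by operators $\sE_a$ and $\sF_a$, which are defined over $R$ and change $\mu$ by $\pm\alpha_a$. If the Chevalley generator $E_a$ of $U_q(\Fgl_m)$ sends $\bar v_\mu\in\bar V^{\otimes n}$ to $\bar v_{\mu+\alpha_a}h$, with $h$ in the finite Hecke algebra, then $\sE_am_\mu=m_{\mu+\alpha_a}h$. The first two coefficients of $\psi_a^\pm(z)m_\mu$ are those of
\begin{equation}
\label{psi}
m_\mu\,(1-q^{-a}Q_{p_a}^{-1}z)^{b_a}\prod_{j\in I_a}\frac{qz-q^{a-1}L_j}{z-q^aL_j}\prod_{j\in I_{a+1}}\frac{q^{-1}z-q^{a+1}L_j}{z-q^aL_j}.
\end{equation}
These data determine the action of $U_{q,[\bb]}$.

\item[(W3)] Assume that all $m_c\ge n$. Then $U_{q,[\bb]}$ maps onto $\sS_{n,r}(\bm)$, and the double centralizer property holds (\cite[\S8]{Wad23}). Moreover, $\sS_{n,r}(\bm)=\sS^-\sS^0\sS^+$, where the three factors are generated by the $\sF_a$, the projections to the $M^\mu$, and the $\sE_a$ (\cite{DR99}, \cite{Wad11}).
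\end{itemize}

\begin{thm}
\label{Thm SW}
For any $Q_0,\dots,Q_{r-1}\in\CC^\times$, we have the following.
\begin{enumerate}
\item The affine Hecke algebra acts on $\TT_n$ through $\sH_{n,r}$, and $m_\mu\mapsto w_\mu$ defines an isomorphism $\bigoplus_\mu M^\mu\cong\TT_n$ of right $\sH_{n,r}$-modules.
\item Assume that all $m_c\ge n$. For suitable constants $\kappa_a,\kappa'_a$ in $\varphi$, this is an isomorphism of $(U_{q,[\bb]},\sH_{n,r})$-bimodules from Wada's bimodule to $\TT_n$. In particular, $W_\pi$ maps onto $\sS_{n,r}(\bm)$, and $W_\pi$ and $\sH_{n,r}$ have the double centralizer property on $\TT_n$.
\end{enumerate}
\end{thm}

\begin{proof}
We work over $R$ and specialize at the end. Let $k=d_a$. On $\cL=\cY Rw$, the eigenvalues of $y_k$ lie in $q^{\ZZ_{\le0}}\xi(y_k)$. Hence $\bar t_{ij}w=0$ for $i\le k<j$. Lemma \ref{Lem Cartan} gives
\begin{equation}
\label{A on wmu}
A_{d_a}(z)\,w_\mu=\xi(A_{d_a}(z))\prod_{j\in I_1\cup\dots\cup I_a}\frac{z-q^2X_j}{z-X_j}\,w_\mu
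\end{equation}
for either expansion of the right-hand side.

(i). First let $n=1$, and put $w_a=w\otimes\bar v_a$. By Lemma \ref{Lem generate}, the weight spaces of $\TT_1$ for $\sK_1,\dots,\sK_m$ are the $R[X^{\pm1}]w_a$. We claim that
\begin{equation}
\label{cyclotomic}
g_a(X)w_a=0,\qquad\text{where }g_a(X)=\prod_{c<p_a}(X-Q_c).
\end{equation}
For $a=1$, clear the denominator in \eqref{A on wmu} and put $z=X$. Assume the claim for $a$, and let $u=g_a(X)w_{a+1}$. Then $E_{d_a}[f]u\in g_a(X)R[X^{\pm1}]w_a=0$. We also have $F_{d_a}[f]u=0$, since the corresponding weight does not occur. By \eqref{EF}, the two expansions of $\Psi_{d_a}(z)$ agree on $u$. By \eqref{xi Psi} and \eqref{A on wmu}, $\Psi_{d_a}(z)$ acts on $u$ as
\[
\tau^{p_a}(\tau z-Q_{p_a})^{b_a}\,\frac{\tau z-q^2X}{\tau z-X}.
\]
Hence $(X-Q_{p_a})^{b_a}u=0$, which is the claim for $a+1$.

The module $\cL\otimes V$ is generated by $\TT_1$, so $\prod_{c<r}(X-Q_c)$ kills it. Thus $\sH_{n,r}$ acts on every $\TT_n$. For $j\in I_a$, the element $T_{j-1}\cdots T_1$ moves the $j$-th factor of $\bar v_\mu$ to the first position, up to a power of $q$. By \eqref{cyclotomic}, $w_\mu$ therefore satisfies the relations (W1), and we get a homomorphism $\bigoplus_\mu M^\mu\to\TT_n$. Its image contains $w\otimes\bar V^{\otimes n}$, so it is surjective by Lemma \ref{Lem generate} (ii) and induction on $n$. Both sides are free of rank $N^n$, by (W1) and Lemma \ref{Lem generate} (i). Hence it is bijective.

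(ii). Choose $\kappa_a$ so that $\varphi(e_{a,0})=\mathsf E_a+J_\pi$. Since $\mathsf E_aw=0$, Lemma \ref{Lem raising} shows that $\mathsf E_a$ acts on $w\otimes\bar V^{\otimes n}$ as the Chevalley generator of $U_q(\Fgl_m)$. Thus $\varphi(e_{a,0})$ acts as $\sE_a$. Choose $\kappa_a'\in R^\times$ so that $\xi(\varphi(\psi^-_{a,0}))=1$. By \eqref{xi Psi} and \eqref{A on wmu}, $\varphi(\psi_a^\pm(z))w_\mu$ is then given by \eqref{psi}.

It remains to show that the operator $\partial=\varphi(f_{a,0})-\sF_a\in\sS_{n,r}(\bm)$ is zero. It is enough to do so for general complex parameters. Then $\sH_{n,r}$ is semisimple by \cite{Ari94}, and so is $\sS_{n,r}(\bm)$. Both actions satisfy
\[
(q-q^{-1})[e_{c,0},f_{a,0}]=\delta_{ac}(\psi^+_{a,0}-\psi^-_{a,0}),
\]
and the right-hand sides agree because $b_a\le1$. So $\partial$ commutes with all $\sE_c$. Suppose that $\partial Y\ne0$ for a simple module $Y$. Then $\partial Y$ contains a non-zero weight vector killed by all $\sE_c$. By (W3), its weight is the highest weight of $Y$. This is impossible, since $\partial$ lowers weights by $\alpha_a$. Hence $\partial=0$. The last assertion follows from (W3), as the action of $W_\pi$ commutes with $\sH_{n,r}$.
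\end{proof}

\begin{cor}
\label{Cor module cat}
Assume that all $m_c\ge n+n'$. The functor $G\otimes_{W_\pi}-$ embeds the category of finite dimensional $\sS_{n,r}(\bm)$-modules fully faithfully into that of $U_q(\Fgl_N)$-modules. For a polynomial $U_q(\Fgl_N)$-module $V'$ of degree $n'$, the rule
\[
Y\circledast V'=\Wh\big((G\otimes_{W_\pi}Y)\otimes V'\big)
\]
defines an exact functor from $\sS_{n,r}(\bm)$-modules to $\sS_{n+n',r}(\bm)$-modules. There are natural isomorphisms $(Y\circledast V')\circledast V''\cong Y\circledast(V'\otimes V'')$ of $W_\pi$-modules.
\end{cor}

\begin{proof}
The embedding, the exactness and the associativity follow from Theorems \ref{Thm Skryabin} and \ref{Thm SW}. Since $\TT_n$ is a faithful $\sS_{n,r}(\bm)$-module, $Y$ is a subquotient of a sum of copies of $\TT_n$. Also, $V'$ is a summand of a sum of copies of $V^{\otimes n'}$. Hence $Y\circledast V'$ is a subquotient of a sum of copies of $\TT_{n+n'}$, and $W_\pi$ acts on it through $\sS_{n+n',r}(\bm)$.
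\end{proof}

\appendix
\section{Proof of Lemma \ref{Lem moves}}
\label{App}

\para
We make the maps $\phi_{m-1},\phi_{m-2},\dots,\phi_1$ standard, in this order. Let $a$ be maximal such that $\phi_a$ is not standard. Let $k+1$ be the largest value of $\phi_a$, so that $(k,k+1)$ is an edge in $B_{a+1}$. Let $i_0$ be the smallest index with $\phi_a(i_0)=k+1$. Changing $\phi_a(i_0)$ to $k$ gives a new arrangement $\phi'$, with order $\prec'$. Finitely many such changes lead to the standard arrangement, so it suffices to connect $J_\phi$ with $J_{\phi'}$.

Let $I$ consist of $i_0$ and its descendants. Either $a+1=m$, or $\phi_{a+1}$ is constant. Hence $\prec'$ is obtained from $\prec$ by replacing the pair $(k,j)$ with $(j,k+1)$ for each $j\in I$. List $I$ so that $i$ comes before $j$ exactly when $i\prec j$ or $i$ is a descendant of $j$. We make the replacements one at a time, in this order.

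Fix $j\in I$, and note that $j<k$. Let $\Pi$ be the set of pairs present both before and after the step for $j$. It consists of the pairs common to $\prec$ and $\prec'$, the pairs $(i,k+1)$ with $i\in I$ before $j$, and the pairs $(k,l)$ with $l\in I$ after $j$. Let $J$ be the left ideal generated by $\ell_{il}-\chi_{il}$ for $(i,l)\in\Pi$. It contains $\se_k-1$. We call a pair \emph{null} if it lies in $\Pi$ and is not an edge.

We claim that, for $(i,l)\in\Pi$ and $u\in\{\ell_{kj},\ell_{j,k+1}\}$,
\begin{equation}
\label{claim}
\ell_{il}u-q^su\,\ell_{il}\in J\quad\text{for some }s\in\ZZ.
\end{equation}
The differences $\alpha_i-\alpha_{i+1}$ can be prescribed freely. So, granting the claim, we can multiply each $u$ on the left by some $K^\alpha$ so that $s=0$ for all edges $(i,l)$. The resulting elements $\sx$ and $\sy$ satisfy $J\sx+J\sy\subset J$, and the lemma follows. We prove \eqref{claim} by Lemma \ref{Lem chord}, using (O1)--(O3).

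\para
Let $u=\ell_{kj}$. Here ancestors and descendants refer to $\phi$. If $l=k$, then $i\prec k\prec j$, so $(i,j)$ is null. If $i=j$, then $k\prec j\prec l$, so $(k,l)$ is null. The remaining non-trivial case is that $(i,l)$ crosses $(k,j)$. We must show that $(i,j)$ or $(k,l)$ is null.
\begin{itemize}
\item If $j\prec l$, or if $l$ is an ancestor of $j$ in $I$, then $(k,l)$ is null.
\item If $l\prec j$, then $i\prec l\prec j$, and $(i,j)$ is null.
\item Otherwise, $l$ is a descendant of $j$ or an ancestor of $j$ outside $I$. Then $l<j$ or $l>k$, and the crossing forces $j<i<k$. So $i$ is not a descendant of $j$. Since $i\prec l$, or else $i\in I$ comes before $j$, we get $i\prec j$. As $i>j$, the pair $(i,j)$ is null.
\end{itemize}

\para
Let $u=\ell_{j,k+1}$. Here ancestors and descendants refer to $\phi'$. If $l=j$, then $i\prec'j\prec'k+1$, so $(i,k+1)$ is null. If $i=k+1$, then $j\prec'k+1\prec'l$, so $(j,l)$ is null. Suppose that $(i,l)$ crosses $(j,k+1)$. We must show that $(i,k+1)$ or $(j,l)$ is null.
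\begin{itemize}
\item If $i\prec'j$, or if $i$ is a descendant of $j$, then $(i,k+1)$ is null.
\item If $j\prec'i$, then $j\prec'i\prec'l$, and $(j,l)$ is null.
\item Otherwise, $i$ is an ancestor of $j$. If $i>k+1$, then $i$ is an ancestor of every index in $B_1\cup\dots\cup B_{a+1}$. This gives $l>k+1$, contrary to the crossing. Hence $j<i\le k$, and the crossing forces $l<j$ or $l>k+1$. If $i\prec'l$, then $j\prec'l$. If not, then $i=k$ and $l\in I$ comes after $j$. In that case $l<j$, so $l$ is not an ancestor of $j$, and again $j\prec'l$. As $l\ne j+1$, the pair $(j,l)$ is null.
\end{itemize}
This proves \eqref{claim}, and hence Lemma \ref{Lem moves}. \qed

\begin{thebibliography}{KWWY14}

\bibitem[Ari94]{Ari94} S. Ariki, \emph{On the semi-simplicity of the Hecke algebra of $(\ZZ/r\ZZ)\wr\fS_n$}, J. Algebra \textbf{169} (1994).

\bibitem[Ark04]{Ark04} S. Arkhipov, \emph{Algebraic construction of contragradient quasi-Verma modules in positive characteristic}, Adv. Stud. Pure Math. \textbf{40} (2004).

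\bibitem[BFN19]{BFN19} A. Braverman, M. Finkelberg and H. Nakajima, \emph{Coulomb branches of $3d$ $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. \textbf{23} (2019).

\bibitem[BK06]{BK06} J. Brundan and A. Kleshchev, \emph{Shifted Yangians and finite $W$-algebras}, Adv. Math. \textbf{200} (2006).

\bibitem[BK08]{BK08} J. Brundan and A. Kleshchev, \emph{Schur-Weyl duality for higher levels}, Selecta Math. \textbf{14} (2008).

\bibitem[DK90]{DK90} C. De Concini and V. Kac, \emph{Representations of quantum groups at roots of $1$}, Progr. Math. \textbf{92} (1990).

\bibitem[DJM98]{DJM98} R. Dipper, G. James and A. Mathas, \emph{Cyclotomic $q$-Schur algebras}, Math. Z. \textbf{229} (1998).

\bibitem[DR99]{DR99} J. Du and H. Rui, \emph{Borel type subalgebras of the $q$-Schur$^m$ algebra}, J. Algebra \textbf{213} (1999).

\bibitem[FT19a]{FT19a} M. Finkelberg and A. Tsymbaliuk, \emph{Multiplicative slices, relativistic Toda and shifted quantum affine algebras}, Progr. Math. \textbf{330} (2019), arXiv:1708.01795.

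\bibitem[FT19b]{FT19b} M. Finkelberg and A. Tsymbaliuk, \emph{Shifted quantum affine algebras: integral forms in type $A$}, Arnold Math. J. \textbf{5} (2019), arXiv:1811.12137.

\bibitem[GKL04]{GKL04} A. Gerasimov, S. Kharchev and D. Lebedev, \emph{Representation theory and quantum inverse scattering method: the open Toda chain and the hyperbolic Sutherland model}, Int. Math. Res. Not. (2004).

\bibitem[GKLO05]{GKLO05} A. Gerasimov, S. Kharchev, D. Lebedev and S. Oblezin, \emph{On a class of representations of quantum groups}, Contemp. Math. \textbf{391} (2005).

\bibitem[GKV97]{GKV97} V. Ginzburg, M. Kapranov and E. Vasserot, \emph{Residue construction of Hecke algebras}, Adv. Math. \textbf{128} (1997).

\bibitem[GGS17]{GGS17} R. Gomez, D. Gourevitch and S. Sahi, \emph{Generalized and degenerate Whittaker models}, Compos. Math. \textbf{153} (2017).

\bibitem[HM06]{HM06} M. Hopkins and A. Molev, \emph{A $q$-analogue of the centralizer construction and skew representations of the quantum affine algebra}, SIGMA \textbf{2} (2006), 092.

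\bibitem[Kal25]{Kal25} A. Kalmykov, \emph{Shuffle products, degenerate affine Hecke algebras, and quantum Toda lattice}, arXiv:2505.09520.

\bibitem[KPW22]{KPW22} J. Kamnitzer, K. Pham and A. Weekes, \emph{Hamiltonian reduction for affine Grassmannian slices and truncated shifted Yangians}, arXiv:2009.11791.

\bibitem[KWWY14]{KWWY14} J. Kamnitzer, B. Webster, A. Weekes and O. Yacobi, \emph{Yangians and quantizations of slices in the affine Grassmannian}, Algebra Number Theory \textbf{8} (2014).

\bibitem[Kly26]{Kly26} D. Klyuev, \emph{Residue construction of quantized Coulomb branches}, arXiv:2608.01379.

\bibitem[KW26]{KW26} R. Kodera and K. Wada, \emph{Some finite dimensional representations of shifted quantum affine algebras of type $A$}, arXiv:2609.11337.

\bibitem[OR07]{OR07} R. Orellana and A. Ram, \emph{Affine braids, Markov traces and the category $\cO$}, in Algebraic groups and homogeneous spaces, Tata Inst. Fund. Res. (2007).

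\bibitem[Pre02]{Pre02} A. Premet, \emph{Special transverse slices and their enveloping algebras}, with an appendix by S. Skryabin, Adv. Math. \textbf{170} (2002).

\bibitem[Sev00]{Sev00} A. Sevostyanov, \emph{Quantum deformation of Whittaker modules and the Toda lattice}, Duke Math. J. \textbf{105} (2000).

\bibitem[Sev11]{Sev11} A. Sevostyanov, \emph{Conjugacy classes in Weyl groups and q-W algebras}, Adv. Math. \textbf{228} (2011), arXiv:1011.2431.

\bibitem[Sev21]{Sev21} A. Sevostyanov, \emph{Q-W-algebras, Zhelobenko operators and a proof of De Concini-Kac-Procesi conjecture}, arXiv:2102.03208.

\bibitem[Wad11]{Wad11} K. Wada, \emph{Presenting cyclotomic $q$-Schur algebras}, Nagoya Math. J. \textbf{201} (2011), arXiv:0908.3306.

\bibitem[Wad16]{Wad16} K. Wada, \emph{New realization of cyclotomic $q$-Schur algebras I}, arXiv:1504.03863.

\bibitem[Wad23]{Wad23} K. Wada, \emph{Schur-Weyl dualities for shifted quantum affine algebras and Ariki-Koike algebras}, arXiv:2310.14630.

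\bibitem[WWY20]{WWY20} B. Webster, A. Weekes and O. Yacobi, \emph{A quantum Mirkovi\'c-Vybornov isomorphism}, Represent. Theory \textbf{24} (2020), arXiv:1706.03841.

\bibitem[Wee19]{Wee19} A. Weekes, \emph{Generators for Coulomb branches of quiver gauge theories}, arXiv:1903.07734.

\end{thebibliography}

\end{document}
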